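\documentclass[twocolumn,pre,amsmath,amssymb,floatfix]{revtex4-1}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{Exact percolation thresholds of polydisperse hyperspheres in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the $d\to\infty$ asymptotics of the percolation threshold $\eta_c$ of penetrable spheres whose radii follow a fixed, possibly unbounded, distribution. Let $\sigma_d^2$ be the relative variance of the surface-weighted radius, and suppose that $d\sigma_d^2$ has a finite limit $s$. We prove that $2^d\eta_c\to(1+\sqrt{1-s})/2$ for $s<1$ and that $2^d\eta_c\to0$ for $s>1$. Gaussian radii give $(2+\sqrt2)/4$. For distributions with tail $R^{a-1}e^{-R}$, which have $s=1$, the limit is $1/2$ if $a\ge1$ and $\frac12[1-(\ln2)^2/4]^{(1-a)/2}$ if $a<1$. In the latter case closed loops are relevant, and the tree approximation is wrong by a diverging factor. We also settle the prediction that $2^d\eta_c\to1$ for all bounded distributions. It holds if and only if $d\sigma_d^2\to0$. It always holds along a set of dimensions of density one, but there are smooth bounded distributions for which $2^d\eta_c$ tends to zero along a subsequence.
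\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The concentration at which randomly dispersed particles first form an infinite cluster is a basic parameter of heterogeneous materials \cite{TorquatoBook}. It is almost never known exactly. For penetrable spheres with Poisson distributed centers, the Boolean model \cite{MeesterRoy}, the critical reduced density $\eta_c$ depends on the distribution of the radii \cite{MRS}, and no formula for this dependence is available in two or three dimensions.

More can be said when the dimension $d$ is large. Penrose proved that $2^d\eta_c\to1$ for identical spheres \cite{Penrose} (see also Ref.~\cite{Torquato}). His theorem has been extended to convex grains \cite{GL} and refined to an asymptotic expansion \cite{DHexp}, and the lace expansion has been carried out for marked models that include spheres of bounded radii \cite{DHmarked}. Gou\'er\'e and Marchand found the exponential rate of $\eta_c$ for two radii with $d$-dependent weights \cite{GM16,GM18}. They showed that the tree approximation gives the correct rate only for size ratios up to $2$, and they noted that $2^d\eta_c\to1$ if the two weights are fixed. Random radii have also been studied on the exponential scale in Ref.~\cite{AB}.

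General distributions independent of $d$ were considered by Grimaldi \cite{Grimaldi}. He showed that the cycle coefficients vanish for bounded radii, treated the clusters as trees, and concluded that $2^d\eta_c\to1$ for every bounded distribution. His calculation covers finitely many radii and densities with a power-law edge. For unbounded radii he assumed the tree structure and worked out the lognormal case. To our knowledge, the limit of $2^d\eta_c$ has not been established for Gaussian, Weibull, exponential, or gamma (Schulz) distributions.

Here we show that the limit is governed by one parameter. Let $m_k=\langle R^k\rangle$ be the moments of the radius, and let
\begin{equation}
\label{sigma}
\sigma_d^2=\frac{m_{d+1}m_{d-1}}{m_d^2}-1 .
\end{equation}
This is the variance divided by the squared mean of the radius, when spheres are weighted by their surface $R^{d-1}$. Our first result is that $d\sigma_d^2\to s$ implies
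\begin{equation}
\label{main1}
\lim_{d\to\infty}2^d\eta_c=
\begin{cases}
\dfrac{1+\sqrt{1-s}}{2}, & 0\le s<1,\\[2mm]
0, & 1<s<\infty .
\end{cases}
\end{equation}
A Weibull tail $\exp(-R^\beta)$, for example, has $s=1/\beta$. Second, for every bounded distribution,
\begin{equation}
\label{main2}
2^d\eta_c\to1\quad\Longleftrightarrow\quad d\sigma_d^2\to0 .
\end{equation}
This proves the prediction of Ref.~\cite{Grimaldi} for the classes treated there. We show that the prediction is false for general bounded distributions, and that it becomes true once a set of dimensions of density zero is discarded. Third, at the marginal value $s=1$ the limit is no longer fixed by $s$. If the density of the radii is asymptotic to a constant times $R^{a-1}e^{-R/R_0}$, with $a$ real, then
\begin{equation}
\label{main3}
\lim_{d\to\infty}2^d\eta_c=
\begin{cases}
\dfrac12, & a\ge1,\\[2mm]
\dfrac12\left[1-\dfrac{(\ln2)^2}{4}\right]^{(1-a)/2}, & a<1 .
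\end{cases}
\end{equation}

None of these results assumes that clusters are trees. The upper bounds follow from a criterion for the irrelevance of closed loops, which remains valid when some spheres have exponentially many neighbors. The $\ln2$ in Eq.~\eqref{main3} marks the point at which that criterion stops applying, and we obtain the matching lower bound by counting chains of spheres beyond that point.

\section{The model}
\label{model}

Sphere centers form a Poisson process of number density $n$ in $\mathbb{R}^d$. The radii are independent and have a distribution $\rho$ on $(0,\infty)$, which does not depend on $d$ and has finite moments. Two spheres are connected if they overlap. The reduced density is $\eta=n\Omega_dm_d$, where $\Omega_d$ is the volume of the unit ball, and $\eta_c$ is the infimum of the values of $\eta$ for which an infinite cluster exists. By ergodicity, this event has probability zero or one.

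A \emph{chain} is a sequence of distinct spheres in which consecutive ones overlap. Each sphere has finitely many neighbors, so an infinite cluster exists if and only if an infinite chain does. We compute mean numbers of chains with the Mecke formula \cite{LastPenrose}. It states that the mean number of ordered tuples of distinct spheres with a given property is found by inserting the spheres into the system and integrating the probability of the property against the product of the intensities.

Let $K$ be the symmetric operator on $L^2(\rho)$ with kernel
\begin{equation}
\label{K}
K(R,R')=\frac1{m_d}\left(\frac{R+R'}2\right)^d,
\end{equation}
and let $\Lambda_d$ be its norm. The mean number of chains of $t$ links that start in a unit cube is
$n\langle1,(2^d\eta K)^t1\rangle\le n(2^d\eta\Lambda_d)^t$. This gives the familiar tree bound, derived by another method in Ref.~\cite{Grimaldi}:
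\begin{equation}
\label{tree}
2^d\eta_c\ge1/\Lambda_d .
\end{equation}

We need two bounds on $\Lambda_d$. Let $\mathbb{E}_d$ be the average over two independent radii with the volume-weighted distribution $R^d\rho(\dd R)/m_d$. The trial function $R^{d/2}$ and Bernoulli's inequality give, for $d\ge2$,
\begin{equation}
\label{trial}
\Lambda_d\ge\mathbb{E}_d\left[1+\frac{(R-R')^2}{4RR'}\right]^{d/2}\ge1+\frac{d\sigma_d^2}{4}.
\end{equation}
For the other bound we follow Ref.~\cite{Grimaldi} and expand the kernel:
\begin{equation}
\label{binom}
K(R,R')=\sum_{k=0}^db_k\frac{R^kR'^{\,d-k}}{m_d},\qquad b_k=2^{-d}\binom dk .
\end{equation}
Each term has rank one, so that
\begin{equation}
\label{rankone}
\Lambda_d\le\sum_{k=0}^db_k\frac{\sqrt{m_{2k}m_{2d-2k}}}{m_d}.
\end{equation}
The moment ratios are controlled by $\theta_l=\ln(1+\sigma_l^2)\ge0$, which is the second difference of $\ln m_l$. For $0\le i\le d$,
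\begin{equation}
\label{second}
\ln\frac{m_{d+i}m_{d-i}}{m_d^2}=\sum_{|l-d|<i}(i-|l-d|)\,\theta_l .
\end{equation}

In what follows, $C$ and $c$ are positive constants independent of $d$. We often use the fact that the norm of a nonnegative kernel cannot increase when the kernel is decreased pointwise.

\section{A criterion for the irrelevance of closed loops}
\label{loops}

To bound $\eta_c$ from above it is enough to find a percolating subsystem. We describe a subsystem by the number $\nu(\dd R)$ of its spheres per unit volume with radius in $\dd R$, and we write $|\nu|$ for its total number density. Given a length $\ell$ and a number $\delta>0$, let $A$ be the operator on $L^2(\nu)$ with kernel
\begin{equation}
\label{A}
A(R,R')=\Omega_d(R+R')^d\,\mathbf{1}[(1-\delta)\ell\le R+R'\le\ell].
\end{equation}
Both $\nu$ and $\ell$ may depend on $d$.

\emph{Criterion. For each $\kappa\in(1,\sqrt2)$ there is a $\delta\in(0,1/10]$ with the following property. Let $\epsilon>0$ and $d\ge d_0(\kappa,\epsilon)$. If $\nu$ is carried by $[\ell/4,\ell]$ and}
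\begin{equation}
\label{crit}
\|A\|\ge1+\epsilon,\qquad\Omega_d\ell^d|\nu|\le\kappa^d,
\end{equation}
\emph{then the subsystem has an infinite cluster.}

The first condition says that the tree approximation is supercritical. The meaning of the second is as follows. The ends of a typical chain of two links are about $\sqrt2\ell$ apart. Their common neighbors lie in a lens of volume about $2^{-d/2}\Omega_d\ell^d$. If $\kappa<\sqrt2$, a second common neighbor, which would close a loop, is unlikely. This is the geometric condition that Gou\'er\'e and Marchand identified, on the exponential scale, for two radii \cite{GM16,GM18}. The criterion applies to arbitrary $\nu$ and loses only a factor $1+\epsilon$ in the density. We prove it in the Appendix.

\section{Percolation threshold as a function of polydispersity}
\label{general}

In this section we assume $d\sigma_d^2\to s<\infty$ and prove Eq.~\eqref{main1}.

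\subsection{Gaussian limit of the kernel}

Set $x_k=(2k-d)/\sqrt d$. For fixed $T>0$, let $K_T$ be the symmetric operator obtained by keeping the terms with $|x_k|\le T$ in Eq.~\eqref{binom}. Its nonzero eigenvalues are those of the matrix $b_km_{d+k-j}/m_d$. With $\bar R=m_{d+1}/m_d$, this matrix is similar to
\begin{equation}
\label{matrix}
\sqrt{b_jb_k}\,\frac{m_{d+k-j}}{m_d\bar R^{k-j}},\qquad|x_j|,|x_k|\le T .
\end{equation}
The sequence $\ln[m_{d+i}/(m_d\bar R^i)]$ vanishes at $i=0$ and $i=1$, and its second differences are $\theta_{d+i}=[s+o(1)]/d$. It therefore equals $si^2/2d+o(1)$, uniformly for $|i|\le T\sqrt d$. By the Gaussian approximation of $b_k$, the entries \eqref{matrix} are, uniformly, $[1+o(1)](2/\sqrt d)\,G_s(x_j,x_k)$, where
\begin{equation}
G_s(x,x')=\frac1{\sqrt{2\pi}}\exp\left[-\frac{x^2+x'^2}4+\frac{s(x-x')^2}8\right].
\end{equation}
The spacing of the points $x_k$ is $2/\sqrt d$, and the largest eigenvalue of a positive matrix is monotone and homogeneous in the entries. Hence
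\begin{equation}
\label{muT}
\|K_T\|\to\mu_T,
\end{equation}
where $\mu_T$ is the norm of $G_s$ on $L^2([-T,T])$.

As $T\to\infty$, $\mu_T$ increases to the norm $\mu_\infty$ on the whole line. For $s<1$ set $\omega=\sqrt{1-s}$. A Gaussian integration gives
\begin{equation}
\int G_s(x,x')e^{-\omega x'^2/4}\dd x'=\frac2{1+\omega}e^{-\omega x^2/4}.
\end{equation}
The eigenfunction is positive, so the Schur test shows that $\mu_\infty=2/(1+\omega)$. For $s>1$, the minimum of $G_s$ on $[x,x+1]\times[-x-1,-x]$ diverges as $x\to\infty$, and $\mu_\infty=\infty$.

\subsection{Upper bound on the threshold}

Take $\kappa=1.3$ and the corresponding $\delta$. We keep the spheres with radii in $J=[(1-\delta/2)\bar R,(1+\delta/2)\bar R]$ and set $\ell=(2+\delta)\bar R$. The indicator in Eq.~\eqref{A} is then always equal to one.

For $|i|\le T\sqrt d$, the distribution weighted by $R^{d+i}$ has mean $m_{d+i+1}/m_{d+i}=[1+o(1)]\bar R$ and relative variance $\sigma^2_{d+i+1}\to0$. By Chebyshev's inequality, restricting the radii to $J$ changes the entries \eqref{matrix} by factors $1-o(1)$. Thus $\|A\|\ge2^d\eta[\mu_T-o(1)]$. Moreover, $\rho(J)(1-\delta/2)^d\bar R^d\le m_d$, which gives
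\begin{equation}
\Omega_d\ell^d|\nu|\le2^d\eta\left(\frac{2+\delta}{2-\delta}\right)^d\le2^d\eta\,(1.11)^d .
\end{equation}
For $2^d\eta=(1+2\epsilon)/\mu_T$ and large $d$, both conditions \eqref{crit} hold. Letting $\epsilon\to0$ and $T\to\infty$, we obtain
\begin{equation}
\label{upper}
\limsup_{d\to\infty}2^d\eta_c\le1/\mu_\infty .
\end{equation}
This proves Eq.~\eqref{main1} for $s>1$.

\subsection{Lower bound on the threshold}

Let $s<s'<1$. We show that the terms omitted from $K_T$ are negligible by comparison with the moment sequence $l!$, whose logarithm has second differences $\ln(1+1/l)$. We have $\theta_l\le s'\ln(1+1/l)$ for all but finitely many $l$, and the coefficient of $\theta_l$ in Eq.~\eqref{second} is at most $l$. Therefore
\begin{equation}
\frac{m_{2k}m_{2d-2k}}{m_d^2}\le C\left[\frac{(2k)!(2d-2k)!}{(d!)^2}\right]^{s'}=C\left(\frac{w_k}{b_k^2}\right)^{s'},
\end{equation}
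where $w_k=4^{-d}\binom{2k}k\binom{2d-2k}{d-k}\le1$. The $k$th term of Eq.~\eqref{rankone} is thus at most $Cb_k^{1-s'}w_k^{s'/2}$.

For $|k-d/2|>d/4$ this bound is exponentially small in $d$. For the other values of $k$, Stirling's formula gives $b_k\le Cd^{-1/2}e^{-x_k^2/2}$ and $w_k\le C/d$. Hence
\begin{equation}
\Lambda_d\le\|K_T\|+\frac C{\sqrt d}\sum_{|x_k|>T}e^{-(1-s')x_k^2/2}+o(1).
\end{equation}
Taking $d\to\infty$ and then $T\to\infty$ gives $\limsup\Lambda_d\le\mu_\infty$. Together with Eqs.~\eqref{tree} and \eqref{upper}, this completes the proof of Eq.~\eqref{main1}.

\subsection{Weibull and Gaussian distributions}

For a density proportional to $R^{a-1}\exp(-R^\beta)$ with $a,\beta>0$, the moment $m_k$ is proportional to $\Gamma[(k+a)/\beta]$. Since $(\ln\Gamma)''(x)\sim1/x$, we have $s=1/\beta$, and
\begin{equation}
2^d\eta_c\to\frac{1+\sqrt{1-1/\beta}}2\qquad(\beta>1)
\end{equation}
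for every $a$. For $\beta<1$ the limit is zero. For a normal distribution of unit variance and any mean, restricted to $R>0$, Laplace's method shows that the surface-weighted radius has mean $\sim\sqrt d$ and variance tending to $1/2$. Thus $s=1/2$ and $2^d\eta_c\to(2+\sqrt2)/4$. By scale invariance the same limit holds for any variance.

\section{The case of bounded distributions}
\label{bounded}

We now let $\rho$ be an arbitrary bounded distribution. We choose the upper end of its support as the unit of length, so that $m_d\le1$ and $m_d^{1/d}\to1$.

\subsection{Condition for universality}

Apply the criterion with $\kappa=1.3$ and $\ell=2$ to the spheres with $R\ge1/2$. All discarded pairs have $R+R'<2(1-\delta)$, so the discarded part of $K$ has norm at most $(1-\delta)^d/m_d\to0$. Recall that $\Lambda_d\ge1$. For $2^d\eta=(1+2\epsilon)/\Lambda_d$ we therefore have $\|A\|\to1+2\epsilon$ and $\Omega_d2^d|\nu|\le(1+2\epsilon)/m_d=e^{o(d)}$. The criterion and Eq.~\eqref{tree} give
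\begin{equation}
\label{exact}
2^d\eta_c\Lambda_d\to1 .
\end{equation}
If $2^d\eta_c\to1$, then $\Lambda_d\to1$, and Eq.~\eqref{trial} forces $d\sigma_d^2\to0$. The converse is Eq.~\eqref{main1} with $s=0$. This proves Eq.~\eqref{main2}.

Suppose that $\rho$ has an atom at $R=1$, or a density comparable to $(1-R)^{\alpha-1}$ near $R=1$. Then $\langle(1-R)^2R^{d-1}\rangle/m_{d-1}=O(d^{-2})$, so $\sigma_d^2=O(d^{-2})$. All the distributions analyzed in Ref.~\cite{Grimaldi} for bounded radii thus satisfy $2^d\eta_c\to1$.

\subsection{A bounded distribution without universality}

Give the radii $R_i=\exp(-2^{-i})$, $i\ge1$, probabilities $p_i\propto\exp(-4^i/6)$. In dimension $d=8^j$,
\begin{equation}
\ln\frac{p_{i+1}R_{i+1}^d}{p_iR_i^d}=2^{-i-1}(8^j-8^i).
\end{equation}
This vanishes for $i=j$, is at least $4^j/2$ for $i<j$, and is at most $-4^j/2$ for $i>j$. The volume-weighted distribution therefore gives mass $1/2-o(1)$ to each of $R_j$ and $R_{j+1}$. The first inequality in Eq.~\eqref{trial} yields $\Lambda_d\ge[1/2-o(1)]\cosh^d(2^{-j-2})$, and by Eq.~\eqref{exact}
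\begin{equation}
\label{counter}
2^d\eta_c\le[2+o(1)]\exp(-d^{1/3}/32),\qquad d=8^j .
\end{equation}
Atoms are not essential. Spread the $i$th atom over $[(1-16^{-i})R_i,R_i]$ with a rescaled smooth bump. The resulting density is infinitely differentiable. The weights of the other atoms can only decrease, and the two dominant weights change by factors $1-o(1)$, because $16^{-j}d\to0$. Equation~\eqref{counter} is unchanged.

\subsection{Universality in almost all dimensions}

Such exceptional dimensions are always rare. Since $m_{l+1}/m_l\le1$, the telescoping series $\sum_l\theta_l$ converges. Fix $\epsilon\in(0,1)$, and call $d$ exceptional if
\begin{equation}
\label{exc}
\sum_{|l-d|<i}\theta_l>\frac{\epsilon i}d\quad\text{for some }1\le i\le d/2 .
\end{equation}
We count these $d$ by the covering argument of the Hardy-Littlewood maximal inequality. To each exceptional $d\in[N,2N)$ assign an interval $|l-d|<i$ satisfying Eq.~\eqref{exc}. Choosing greedily from the longest, we find disjoint intervals whose threefold enlargements cover all these $d$. Their number is therefore at most
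\begin{equation}
\frac{12N}\epsilon\sum_{l\ge N/2}\theta_l=o(N).
\end{equation}

Now let $d$ be nonexceptional. By Eq.~\eqref{second}, the terms of Eq.~\eqref{rankone} with $|2k-d|\le d/2$ are at most $b_ke^{\epsilon x_k^2/2}$. The remaining terms sum to at most $2e^{-d/8}/m_d\to0$. If $Z$ is a standard normal variable,
\begin{equation}
\sum_kb_ke^{\epsilon x_k^2/2}=\mathbb{E}\cosh^d\!\big(Z\sqrt{\epsilon/d}\big)\le(1-\epsilon)^{-1/2}.
\end{equation}
By Eq.~\eqref{exact}, $\sqrt{1-\epsilon}-o(1)\le2^d\eta_c\le1+o(1)$ outside a set of density zero. Letting $\epsilon$ decrease sufficiently slowly with $d$, we conclude that \emph{for every bounded distribution, $2^d\eta_c\to1$ along a set of dimensions of density one.}

\section{The case of exponential tails}
\label{exponential}

Let $\rho(\dd R)=\psi(R)e^{-R}\dd R$, with $\psi(R)\sim\psi_0R^{a-1}$ as $R\to\infty$. This includes all gamma distributions. We have $m_d\sim\psi_0\Gamma(d+a)$. The surface-weighted radius has mean and variance $\sim d$, so $s=1$.

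We measure lengths in units of $d$ and write $u=R/d$ and $y=2^d\eta$. By Stirling's formula the intensity of the whole system is
\begin{equation}
\label{nu}
\Omega_d\nu(\dd u)=\eta\sqrt{\frac d{2\pi}}\,H_d(u)e^{(1-u)d}\,\dd u,
\end{equation}
where $H_d(u)=[1+o(1)]d^{1-a}\psi(ud)/\psi_0$. Thus $H_d(u)/u^{a-1}\to1$ uniformly for $u$ bounded away from zero. Let $F$ be the operator on $L^2(\nu)$ with kernel $\Omega_d(u+u')^d$. Its norm is $y\Lambda_d$. It is unitarily equivalent to the operator on $L^2(\dd u)$ with kernel
\begin{equation}
\label{hankel}
y\sqrt{H_d(u)H_d(u')}\;Q_d(u+u'),
\end{equation}
where
\begin{equation}
Q_d(x)=\sqrt{\frac d{2\pi}}\left(\frac x2e^{1-x/2}\right)^d .
\end{equation}
The function $Q_d$ concentrates at $x=2$, and its integral tends to $2$. All pairs of radii $1\pm v$ therefore contribute at the same exponential order, with weight
\begin{equation}
g(v)=2(1-v^2)^{(a-1)/2}.
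\end{equation}
We show that only the pairs with $v\le w=\frac12\ln2$ count for percolation:
\begin{equation}
\label{gmax}
\lim_{d\to\infty}2^d\eta_c=\Big[\max_{0\le v\le w}g(v)\Big]^{-1}.
\end{equation}
This is Eq.~\eqref{main3}.

\subsection{Upper bound on the threshold}

Fix $v\in[0,w)$ and $y>1/g(v)$. Choose $\kappa\in(e^v,\sqrt2)$, the corresponding $\delta$, and a small $\xi\le\delta/2$. Keep the radii in $[1-v-\xi,1+v+\xi]$ and set $\ell=2+2\xi$. These radii lie in $[\ell/4,\ell]$. By Eq.~\eqref{nu}, the subsystem satisfies
\begin{equation}
\Omega_d\ell^d|\nu|\le C\sqrt d\,[(1+\xi)e^{v+\xi}]^d\le\kappa^d
\end{equation}
for small $\xi$ and large $d$.

Take the matrix element of the kernel \eqref{hankel} between the normalized indicators of $[1-v-\xi,1-v+\xi]$ and $[1+v-\xi,1+v+\xi]$. It involves only pairs retained in Eq.~\eqref{A}, and it gives
\begin{equation}
\label{testv}
\liminf_{d\to\infty}\|A\|\ge\frac y{2\xi}\int_{v-\xi}^{v+\xi}g(v')\dd v' .
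\end{equation}
The right side exceeds $1$ for small $\xi$. The criterion then yields $\limsup2^d\eta_c\le1/g(v)$ for every $v<w$.

The same trial functions, applied to $F$, show that $\liminf\Lambda_d\ge g(v)$ for every $v<1$. For $a<1$ we thus have $\Lambda_d\to\infty$, and the tree approximation would predict $2^d\eta_c\to0$.

\subsection{Lower bound on the threshold}

The tree count fails because two large spheres that share one small neighbor typically share exponentially many. As in Ref.~\cite{GM18}, we count such pairs through the available volume.

Fix $y$ with $y\max_{0\le v\le w}g(v)<1$, and choose $w'\in(w,1)$ such that $y\max_{0\le v\le w'}g(v)<1$. Call a sphere \emph{small} if $u<1-w'$, and \emph{regular} otherwise. For a small $\xi\in(0,w')$ set $D=(\sqrt2+\xi)(2+\xi)$. Since $e^{w'}>\sqrt2$, we may require
\begin{equation}
\label{Dcond}
(D/2)\,e^{-(w'-\xi)}<1 .
\end{equation}

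Call a link \emph{balanced} if $|u+u'-2|\le\xi$, and write $F=F_0+F_1$, where $F_0$ contains the balanced links. We have $\int H_d(u)e^{-u/2}\dd u\le d^C$ and $Q_d(x)\le C\sqrt d\,e^{-x/4}$. For $|x-2|>\xi$ the last bound holds with an extra factor $e^{-cd}$. The Hilbert-Schmidt norm of the kernel \eqref{hankel} therefore gives
\begin{equation}
\label{HS}
\|F\|\le d^C,\qquad\|F_1\|\le e^{-cd}
\end{equation}
for large $d$. A link between two small spheres is never balanced, so there is no infinite chain of small spheres. An infinite chain must then contain infinitely many regular spheres.

We divide the passages from one regular sphere to the next into four types. Integrating over the position of the next regular sphere, and over the small spheres that are recorded, gives four operators $B_1,\ldots,B_4$ on the regular radii.

(1) \emph{The two spheres overlap.} By the Schur test, $\|B_1\|$ is at most $\|F_1\|$ plus $y\int Q_d$ times the supremum of $\sqrt{H_d(u)H_d(u')}$ over balanced regular pairs. Hence
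\begin{equation}
\limsup_{d\to\infty}\|B_1\|\le y\max_{0\le v\le w'}g(v)+O(\xi),
\end{equation}
which is less than $1$ for small $\xi$.

(2) \emph{There is at least one small sphere in between, and some link is unbalanced.} This includes all passages through two or more small spheres. By Eq.~\eqref{HS},
\begin{equation}
\|B_2\|\le2\|F\|\|F_1\|+\|F\|^2\sum_{j\ge1}\|F_1\|^j\to0 .
\end{equation}

(3) \emph{There is one small sphere, both links are balanced, and the regular centers are more than $D$ apart.} Given the radii, the two displacements are independent and uniform in balls of radius at most $2+\xi$. Their sum can be longer than $D$ only if the cosine of their angle exceeds $\sqrt2\xi$, which has probability at most $e^{-\xi^2d}$. Thus $\|B_3\|\le e^{-\xi^2d}\|F\|^2\to0$.

(4) \emph{There is one small sphere, both links are balanced, and the regular centers are at most $D$ apart.} Both regular radii are then at least $1+w'-\xi$. We do not record the small sphere, and we keep only these conditions on the radii and the distance. By Eqs.~\eqref{nu} and \eqref{Dcond},
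\begin{align}
\|B_4\|&\le\Omega_dD^d\,\nu([1+w'-\xi,\infty))\nonumber\\
&\le C\sqrt d\,\big[(D/2)e^{-(w'-\xi)}\big]^d\to0 .
\end{align}

It follows that $B=B_1+B_2+B_3+B_4$ has norm less than $1$ for large $d$. The recorded spheres of a chain are distinct. By the Mecke formula, the mean number of recorded sequences of $t$ passages starting in a unit cube is at most $|\nu|\|B\|^t\to0$. There is no infinite chain, and Eq.~\eqref{gmax} is proved.

\section{Summary and discussion}

We have found the infinite-dimensional limit of $2^d\eta_c$ in terms of the parameter $s=\lim d\sigma_d^2$. As $s$ grows from $0$ to $1$, the limit decreases continuously from the monodisperse value $1$ to $1/2$, and for $s>1$ it is zero. Boundedness of the radii is neither necessary nor sufficient for the monodisperse value. Every distribution with $s=0$ has it, while Eq.~\eqref{counter} gives a bounded distribution that does not.

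The tree approximation is asymptotically exact for all bounded distributions and for all distributions with $s<1$. It already fails for gamma distributions of shape $a<1$. There the threshold is set by pairs of spheres with size ratio $(2+\ln2)/(2-\ln2)\approx2.06$, because pairs with a larger ratio spend their links on closed loops.

Two cases are outside the scope of these results. At $s=1$ we have treated only the tails of Sec.~\ref{exponential}. Distributions with $d\sigma_d^2\to\infty$, such as the lognormal, are not covered by Eq.~\eqref{main1}.

\appendix*
\section{Proof of the criterion}

We use the second moment method for directed paths, in the spirit of the argument of Kesten presented in Ref.~\cite{CoxDurrett}. Directing each step would cost a constant factor in the density. We therefore direct only long blocks of steps.

Set $\ell=1$ and $\lambda=\|A\|$. Choose $\delta\le1/10$ so that
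\begin{equation}
\label{delta}
\tfrac12\kappa^2(1-\delta)^{-14}e^{3\delta}<1,
\end{equation}
and put $\Delta=\sqrt{2-5\delta}>1$. Constants depend only on $\kappa$ and $\epsilon$, and $d$ is large. In this appendix a link is an overlap allowed by the indicator in Eq.~\eqref{A}. A chain is \emph{separated} if its nonconsecutive centers are at least $\Delta$ apart. In the Mecke integrals, given the radii, the steps of a chain are independent and uniform in balls with radii in $[1-\delta,1]$.

We use the inequality of Bobkov and Chistyakov \cite{BC} in the following form. If $t$ independent random vectors in $\mathbb{R}^d$ have densities bounded by $f_{\max}$, their sum has a density bounded by
\begin{equation}
\label{BC}
(e/t)^{d/2}f_{\max}.
\end{equation}

\subsection{Chains between two given spheres}

The bounds $A\le\Omega_d$ and $\Omega_d|\nu|\le\kappa^d$, with the Cauchy-Schwarz inequality and $\lambda\ge1$, give
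\begin{align}
A^t(R,R')&\le\Omega_d\kappa^d\lambda^t&&(t\ge2),\label{F1}\\
(A^t1)(R)&\le\kappa^d\lambda^t&&(t\ge0).\label{F2}
\end{align}
The compact operator $A$ has a nonnegative eigenfunction $\varphi$ with eigenvalue $\lambda$, and $\lambda\varphi\le\Omega_d\langle1,\varphi\rangle$ pointwise. Applying $A^t$ to this inequality and integrating, we find
\begin{equation}
\label{F3}
\langle1,A^t1\rangle\ge\lambda^{t+1}/\Omega_d .
\end{equation}

Let $\tau_t$ be the mean number of chains of $t\ge2$ links between two given spheres at distance $r$. By Eq.~\eqref{F1}, it is at most $\Omega_d\kappa^d\lambda^t$ times the largest possible density of a sum of $t$ steps at that distance. Equation~\eqref{BC} and $e\kappa^2/(1-\delta)^2<7$ give
\begin{equation}
\label{long}
\tau_t\le\lambda^t(7/t)^{d/2}.
\end{equation}
For $2\le t\le7$ we use $1\le(2\pi e/d)^{d/2}/\Omega_d\le2\sqrt d$. It shows that the density of a step is at most $2\sqrt d(1-\delta)^{-d}$ times the Gaussian density with variance $1/d$ per coordinate. Convolving the Gaussians gives
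\begin{equation}
\tau_t\le\lambda^t(2\sqrt d)^7\left[\frac{\kappa^2e^{1-r^2/t}}{t(1-\delta)^{14}}\right]^{d/2}.
\end{equation}
Since $e^{1-2/t}/t\le1/2$ for $t\ge2$, the bracket is bounded by the left side of Eq.~\eqref{delta} when $r\ge\Delta$. With Eq.~\eqref{long} for $t\ge8$, we obtain
\begin{equation}
\label{short}
\tau_t\le\lambda^te^{-cd}\qquad(t\ge2,\ r\ge\Delta).
\end{equation}

\subsection{Blocks and routes}

Let $h=1/20$ and $L=\lceil d^{3/2}\rceil$, and write centers as $(x,\mathbf{r}_\perp)\in\mathbb{R}\times\mathbb{R}^{d-1}$. A \emph{block} at level $j$ is a separated chain of $L$ spheres with $|x-5hj|\le2h$, whose first sphere has $|x-5hj|\le h$. A \emph{route} of length $k$ is a sequence of blocks at levels $1,\ldots,k$ joined by \emph{jumps}: the first sphere of a block has $\mathbf{r}_\perp$ within $h$ of that of the last sphere of the preceding block, or of $\mathbf{0}$ at level $1$. The two spheres of a jump are less than $9h<1/2$ apart, so they overlap.

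Let $N_k$ be the number of routes. Different levels occupy disjoint slabs, so translation invariance gives $\mathbb{E}N_k=M^k$, with
\begin{equation}
M=2h^d\Omega_{d-1}\langle1,A^{L-1}1\rangle P .
\end{equation}
Here $P$ is the probability that a chain is separated and stays in its slab, averaged over its radii and its starting point.

The $x$ components of the steps are independent and symmetric, with variances at most $1/d$. Divide the steps into groups of at most $\lfloor h^2d/2\rfloor$. By Kolmogorov's inequality and symmetry, with probability at least $1/4$ a group stays within $h$ of its starting value of $x$ and has a net displacement of prescribed sign. Choosing the sign toward the middle of the slab keeps the chain in the slab. Only $O(\sqrt d)$ groups are needed, so this has probability at least $e^{-C\sqrt d}$.

The sum of two steps is shorter than $\Delta$ with probability at most $e^{-cd}$. Indeed $\Delta^2<2(1-\delta)^2-\delta$, and the lengths and the angle of the steps concentrate exponentially. The density of this sum is radially nonincreasing. Among balls of radius $\Delta$, the centered one thus has the largest probability, and the same bound holds for a sum of more steps. Hence $P\ge e^{-C\sqrt d}-L^2e^{-cd}\ge2^{-d}$. Equation~\eqref{F3} and $\Omega_d\le2\Omega_{d-1}$ give
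\begin{equation}
\label{M}
M\ge40^{-d}\lambda^L .
\end{equation}

\subsection{Second moment}

Let $N_k^\gamma$ be the number of routes after the spheres of a fixed route $\gamma$ have been added to the system. By the Mecke formula,
\begin{equation}
\label{mecke}
\mathbb{E}N_k^2\le M^k\sup_\gamma\mathbb{E}N_k^\gamma .
\end{equation}
Consider a route counted by $N_k^\gamma$. Call a level a \emph{contact level} if its block shares a sphere with the block of $\gamma$ at that level. The first and last shared spheres divide the block into a head, a body, and a tail, with $t_1$, $t_2$, and $t_3$ links. Since $t_1+t_2+t_3=L-1$, one of these numbers is at least $L/4$. There are at most $L^4$ choices of the three numbers and the two spheres. Once they are fixed, we drop the constraints that couple different pieces, and the Mecke integral factorizes.

\emph{Bodies.} A body alternates between runs of shared spheres and excursions through spheres not in $\gamma$. The block of $\gamma$ is separated and $\Delta>1$, so a run follows $\gamma$ in one direction. It is fixed by its starting sphere and its signed length, which may be zero. An excursion has at least two links. Its ends are at least $\Delta$ apart because the body is separated, and Eq.~\eqref{short} applies.

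There are at most $2L(2L^3)^q$ ways to choose the runs, and the lengths and end points of $q$ excursions. If the runs have $t_0$ links in total, each choice contributes at most $\lambda^{t_2-t_0}e^{-cdq}$. Put $z=2L^3e^{-cd}\le e^{-cd/2}$. The mean number $W$ of bodies satisfies
\begin{equation}
\label{W1}
W\le2L\lambda^{t_2}\sum_{q\ge0}z^q\le4L\lambda^{t_2}.
\end{equation}
If $t_2\ge L/4$, then either $t_0\ge L/8$, or $q\ge\sqrt L$, or some excursion has at least $\sqrt L/8$ links. In the last case we use Eq.~\eqref{long} for that excursion. The three cases give
\begin{align}
W&\le4L\lambda^{t_2}\left[(1+\epsilon)^{-L/8}+z^{\sqrt L}+e^{cd}(56/\sqrt L)^{d/2}\right]\nonumber\\
&\le C^d\lambda^{t_2}L^{-d/4}.\label{W2}
\end{align}

\emph{Pieces between contact levels.} Suppose that two successive contact levels differ by $p\ge1$. The piece between their bodies consists of a tail of $t_3$ links, $p$ jumps, $p-1$ whole blocks, and a head of $t_1'$ links. Drop the slab and separation constraints on the tail and the head, and integrate each of them starting from its shared sphere. By Eq.~\eqref{F2} their total weights are at most $\kappa^d\lambda^{t_3}$ and $\kappa^d\lambda^{t_1'}$. Each whole block, with the jump that precedes it, has weight $M$. The last jump has weight $V=\Omega_{d-1}h^{d-1}$.

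The mean number of pieces is at most the product of these weights and of the maximum probability density of the total transverse displacement. Under the normalized weights, the displacements of the tail, the head, the jumps, and the blocks are independent. Each jump has density at most $1/V$. Given the radii, the steps of the tail and the head are independent, and their transverse parts have densities at most $2/[\Omega_d(1-\delta)^d]\le C^d/V$. Apply Eq.~\eqref{BC} in dimension $d-1$ to the jumps, the tail, or the head, whichever has the most terms. The density is then at most $C^dV^{-1}\max(p,t_3,t_1')^{-(d-1)/2}$. The mean number of pieces is therefore at most
\begin{equation}
\label{bridge}
C^dM^{p-1}\lambda^{t_3+t_1'}\,[p(1+t_3)(1+t_1')]^{-d/8}.
\end{equation}
The piece before the first body obeys the same bound with $t_3=0$. If the last contact level is $j$, the piece after its body contributes at most $\kappa^d\lambda^{t_3}M^{k-j}$.

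\emph{Summation.} We multiply these bounds and divide by $M^k$. Each contact level carries a factor $\lambda^{L-1}/M\le40^d$, by Eq.~\eqref{M}. Each contact level except the last also carries a factor at most $C^dL^{-d/8}$. This comes from Eq.~\eqref{W2} if its body is long, and from Eq.~\eqref{bridge} if its head or tail is long. Summing over the $L^4$ choices, and over the distance $p$ from the preceding contact level, we find that such a level contributes at most
\begin{equation}
\zeta=C^dL^5L^{-d/8}\sum_{p\ge1}p^{-d/8}.
\end{equation}
Since $L\to\infty$, we have $\zeta\le1/2$ for large $d$. The last contact level contributes at most a finite number $\zeta'$ independent of $k$. Routes without contact contribute at most $1$. Hence
\begin{equation}
\mathbb{E}N_k^\gamma\le M^k\Big(1+\zeta'\sum_{i\ge0}\zeta^i\Big)\le(1+2\zeta')M^k .
\end{equation}
By Eq.~\eqref{mecke} and the Cauchy-Schwarz inequality, $\mathbb{P}(N_k>0)\ge1/(1+2\zeta')$ for all $k$. These events decrease with $k$, so with positive probability there are routes of every length. They start at one of finitely many spheres, and one of those belongs to an infinite cluster. This proves the criterion.

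\end{document}
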